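\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A Helffer--Nourrigat criterion for the Fokker--Planck operator]{Compactness of the resolvent for the Fokker--Planck operator: a criterion of Helffer--Nourrigat type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Fokker--Planck operator with a potential of finite type, for instance a polynomial of arbitrary degree. We prove that its resolvent is compact if the Hamiltonian flows of the limiting polynomials of the potential have no first integral of finite energy. This condition is necessary and sufficient for the underlying estimate to hold uniformly in the friction. It is strictly stronger than the corresponding condition for the Witten Laplacian, and it can fail for harmonic polynomials. For arbitrary polynomials in two variables we determine exactly when each of the two operators has a compact resolvent. The proof replaces the Helffer--Nourrigat induction by the decomposition of an invariant measure on a space of polynomials.
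\end{abstract}

\maketitle

\section{Introduction and main results}

The Fokker--Planck operator with a real potential $V\in C^\infty(\R^n)$ acts in $L^2(\R^n_x\times\R^n_v)$ by
\[
P_V=X_V+\mathcal O,\qquad X_V=v\cdot\partial_x-\partial_xV\cdot\partial_v,\qquad \mathcal O=-\Delta_v+\frac{|v|^2}{4}-\frac n2 .
\]
Its companion in $L^2(\R^n)$ is the Witten Laplacian on $0$-forms,
\[
\Delta_V^{(0)}=d_V^*d_V=-\Delta_x+|\partial_xV|^2-\Delta_xV,\qquad d_V=\partial_x+\partial_xV .
\]
Both are understood as closures from $C_0^\infty$. We ask for which $V$ they have a compact resolvent. Helffer and Nier \cite{HN} proved that if $P_V$ has this property then so does $\Delta^{(0)}_{V/2}$, and they conjectured the converse.

For the Witten Laplacian there is a theory which allows degeneracies of any finite order. It comes from the nilpotent techniques of Helffer and Nourrigat \cite{HNo}. One rescales $V$ around points tending to infinity, and the resolvent is compact if the resulting limiting polynomials have no local minimum \cite[Chapter 10]{HN}. W.-X. Li \cite{Li3} turned this into a sufficient condition on the Hessian of $V$. He suggested \cite[Remark 1.3(i)]{Li3} that the same condition should suffice for $P_V$.

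For $P_V$ much less was available. The results of H\'erau--Nier \cite{HeN}, Helffer--Nier \cite{HN} and Li \cite{Li1} concern variants of ellipticity at infinity. In \cite{Li2} the positive eigenvalues of the Hessian are required to be $O(1+|\partial V|^{4/3})$. Ben Said, Nier and Viola \cite{BNV} treated polynomials of degree two, and Ben Said \cite{B1,B2} treated classes of potentials whose limiting behavior is at most quadratic. See \cite[Remark 1.21]{ABL} for a recent account. In \cite{B1}, a Helffer--Nourrigat theory for $P_V$ in arbitrary degree is singled out as the ultimate goal of this line of work.

Here we give such a theory for the question of compactness. Its condition concerns the classical dynamics of the limiting polynomials, and the absence of local minima is not enough.

Fix an integer $k\geq1$. Let $E$ be the space of real polynomials on $\R^n$ of degree at most $k$ which vanish at $0$, and put
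\[
N(q)=\Big(\sum_{1\le|\alpha|\le k}|\partial^\alpha q(0)|^{2k!/|\alpha|}\Big)^{1/(2k!)},\qquad
J_x(y)=\sum_{1\le|\alpha|\le k}\frac{\partial^\alpha V(x)}{\alpha!}\,y^\alpha .
\]
We set $f(x)=N(J_x)$. This function is comparable to the weight $\sum_{1\le|\alpha|\le k}|\partial^\alpha V|^{1/|\alpha|}$ used in \cite{Li3}.

\begin{assumption}\label{assu}
As $|x|\to\infty$ we have $f(x)\to+\infty$, and $\partial^\alpha V(x)=o\big(f(x)^{k+1}\big)$ for $|\alpha|=k+1$.
\end{assumption}

This is implied by parts (ii) and (iii) of \cite[Assumption 1.1]{Li3}. By Lemma \ref{orbit} below it holds for every polynomial of degree $k$, unless $a\cdot\partial V$ is constant for some $a\ne0$. In that case both operators commute with a group of translations, so neither has a compact resolvent.

We write $\norm{\cdot}$ for $L^2$ norms and for operator norms on $L^2$. On any phase space we define the energy space $\mathcal H$ by $\norm{u}_{\mathcal H}^2=\norm u^2+\norm{vu}^2+\norm{\partial_vu}^2$. For a polynomial $q$, let $Y_q$ be the linear span of the values of $\partial q$. Thus $q(y)$ depends only on the orthogonal projection of $y$ on $Y_q$.

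\begin{defn}
A \emph{limiting polynomial} of $V$ is a nonzero $q\in E$ such that
\[
\partial^\alpha q(0)=\lim_{j\to\infty}h_j^{|\alpha|}\partial^\alpha V(x_j),\qquad 1\le|\alpha|\le k,
\]
for some $h_j>0$ and $|x_j|\to\infty$. We denote the set of these by $\mathcal L_V$.

A nonconstant polynomial $q$ is \emph{trapping} if there is a nonzero $F\in\mathcal H(Y_q\times Y_q)$ with $X_qF=0$ in the sense of distributions.
\end{defn}

Our principal result is the following. The parameter $\gamma$ is the friction.

\begin{thm}\label{thmFP}
Under Assumption \ref{assu} the following are equivalent.
\begin{enumerate}[(a)]
\item No limiting polynomial of $V$ is trapping.
\item There is a nondecreasing unbounded function $\omega:[0,\infty)\to[0,\infty)$ such that
\[
\forall\,\gamma\ge1,\ \forall\,u\in C_0^\infty(\R^{2n}),\qquad
\gamma\,\norm{\omega(f/\gamma)\,u}\le\norm{(X_V+\gamma\mathcal O+\gamma)u}.
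\]
\end{enumerate}
If they hold, then $P_V$ has a compact resolvent. So does $P_{V+W}$, for every smooth real $W$ with $|\partial W|=o(f)$ at infinity.
\end{thm}

The same method puts the criteria of \cite{HN,Li3} for the Witten Laplacian in necessary and sufficient form.

\begin{thm}\label{thmW}
Under Assumption \ref{assu} the following are equivalent.
\begin{enumerate}[(a)]
\item No limiting polynomial of $V$ is bounded below.
\item There is $C$ such that $\norm{fu}^2\le C(\Delta_V^{(0)}u,u)+C\norm u^2$ for all $u\in C_0^\infty(\R^n)$.
\item There is $R$ such that $\min_{|y-x|\le R/f(x)}V(y)\le V(x)-1$ whenever $|x|\ge R$.
\end{enumerate}
\end{thm}

The dynamical condition can often be checked on the potential.

\begin{cor}\label{cor}
Under Assumption \ref{assu}, $P_V$ has a compact resolvent in each of the following cases.
\begin{enumerate}[(i)]
\item The positive eigenvalues of the Hessian of $V$ are $o(f^2)$ at infinity.
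\item All limiting polynomials have degree at most two, and the conditions of Theorem \ref{thmW} hold.
\item $x_i\partial_{x_i}V\le0$ for $1\le i\le n$, as is the case for any sum of nonpositive monomials.
\end{enumerate}
\end{cor}

In the plane we obtain a complete answer for polynomials. Let $V(s,t)$ have degree $k$. After a rotation we may assume that the coefficient of $s^k$ is nonzero. For large $|t|$, the local minima of $V(\cdot,t)$ form finitely many algebraic branches $s=\zeta(t)$, each defined near $t=+\infty$ or near $t=-\infty$. We call them \emph{valleys}. A valley is \emph{flat} if its height $c(t)=V(\zeta(t),t)$ is $O(|t|)$. Its \emph{depth} is the limit in $[0,+\infty]$, as $|t|\to\infty$, of the semialgebraic quantity
\[
\sup\big\{\min\big(V(a,t),V(b,t)\big)-c(t)\ ;\ a<\zeta(t)<b,\ \ V(\cdot,t)\ge c(t)\text{ on }[a,b]\big\}.
\]

\begin{thm}\label{thmplane}
Let $V$ be a polynomial on $\R^2$ such that $a\cdot\partial V$ is nonconstant for all $a\neq0$.
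\begin{enumerate}[(i)]
\item $P_V$ has a compact resolvent if and only if every flat valley has depth zero.
\item $\Delta_V^{(0)}$ has a compact resolvent if and only if every flat valley has finite depth.
\end{enumerate}
\end{thm}

In higher dimensions the dynamics cannot be avoided, even if one asks only for compactness at fixed friction.

\begin{thm}\label{thmdyn}
\begin{enumerate}[(i)]
\item Let $q$ be a polynomial on $\R^{n-1}$ of degree $d\ge3$ whose leading homogeneous part has no critical point except $0$. Put $V(y,z)=q\big((1+z^2)y\big)$. Then $P_V$ has a compact resolvent if and only if $q$ is not trapping.
\item For $y\in\R^3$ put $r^2=y_1^2+y_2^2$, $q_2=r^2-2y_3^2$ and $q_4=r^4-8r^2y_3^2+\frac83y_3^4$. The polynomial
\[
V(y,z)=7z\,q_2(y)-2\Big(z^2-\frac{|y|^2}{11}\Big)q_4(y)
\]
is harmonic on $\R^4$. It satisfies \cite[Assumption 1.1]{Li3}, and $\tau V$ satisfies the conditions of Theorem \ref{thmW} for all $\tau>0$. The resolvent of $P_V$ is not compact.
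\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item Theorem \ref{thmdyn}(ii) disproves the suggestion in \cite[Remark 1.3(i)]{Li3}. Neither this potential nor any of its limiting polynomials has a local minimum. The particle is held near a stable circular orbit, as in electrostatic ion traps.
\item Under Assumption \ref{assu}, Corollary \ref{cor}(i) relaxes the bound $O(1+|\partial V|^{4/3})$ of \cite{Li2} to $o(f^2)$. Corollary \ref{cor}(ii) contains the compactness statements of \cite{B1,B2} for smooth potentials. Those papers also obtain explicit weights, whereas our $\omega$ is not explicit, and \cite{Li2} needs no finite type hypothesis.
\item Condition (a) of Theorem \ref{thmFP} is not necessary for compactness alone. The potential $x_1^2x_2^4+|x|^2$ has the trapping limiting polynomial $y_1^2$, but it has no flat valley. For $n\ge3$ we do not classify all polynomials with compact resolvent.
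\end{enumerate}
\end{rem}

Two examples illustrate Theorem \ref{thmplane}.

\begin{ex}
Let $\Phi_\delta=(s^2-t)^2+\delta t^2$, as in \cite{HN,Li3}. Its valleys are $s=\pm\sqrt t$ for $t\to+\infty$, of height $\delta t^2$, and $s=0$ for $t\to-\infty$, of height $(1+\delta)t^2$. All have infinite depth. Hence each of the two operators has a compact resolvent exactly when $\delta\notin\{0,-1\}$. The introduction of \cite{Li3} states that the Witten Laplacian has a compact resolvent for $\delta=-1$ too, and asks for a criterion covering this value. In fact the range obtained there is already optimal, as the functions $\chi(t+j)e^{-\Phi_{-1}}$, with $\chi\in C_0^\infty(\R)$ and $j\to+\infty$, also show directly.
\end{ex}

\begin{ex}
The flat valleys of $(s^2-t^2)^3-3(s^2-t^2)$ are the branches of $s^2-t^2=1$. They have depth $4$, so the two conditions of Theorem \ref{thmplane} are different.
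\end{ex}

\section{Proof of the main results}

We use the limiting polynomials of Helffer and Nourrigat, but not their induction on the degree. Instead we push the mass of a sequence of quasimodes forward to the space $E$, in the spirit of defect measures \cite{G}. The limit is an invariant measure, and we decompose it along the orbits of the translation group. The role of first integrals has a precedent in the work of Berestycki, Hamel and Nadirashvili \cite{BHN} on elliptic operators with a large drift.

Throughout, $\chi$ is a smooth cutoff with values in $[0,1]$, supported in the unit ball of the relevant space and equal to $1$ on the ball of radius $1/2$. We use the basic facts of semialgebraic geometry freely \cite{BCR}: the Tarski--Seidenberg theorem, semialgebraic choice, and the Puiseux expansion at infinity of a semialgebraic function of one variable.

\subsection{Limiting polynomials}

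Translations and dilations act on $E^*=E\setminus\{0\}$ by
\[
T_aq(y)=q(y+a)-q(a),\qquad D_\lambda q(y)=q(\lambda y),\quad\lambda>0.
\]
They preserve the trapping property, and $N(D_\lambda q)=\lambda N(q)$. The function $N$ is smooth on $E^*$. Let $\Sigma=\{N=1\}$ and $\hat q=D_{1/N(q)}q\in\Sigma$. Then $\mathcal L_V\cap\Sigma$ is the set of cluster points of $\hat J_x$ as $|x|\to\infty$.

Let $\nu(q)$ be the value of $N$ on the leading homogeneous part of $q$. This Borel function satisfies
\[
0<\nu\le N,\qquad \nu(T_aq)=\nu(q),\qquad \nu(D_\lambda q)=\lambda\nu(q).
\]

\begin{lem}\label{conv}
Suppose $|x_j|\to\infty$ and $D_{h_j}J_{x_j}\to q\neq0$. Then $h_j\to0$, and $V_j(y)=V(x_j+h_jy)-V(x_j)$ tends to $q$ in $C^k_{\rm loc}$. In particular $\mathcal L_V$ is invariant under translations and dilations.
\end{lem}

\begin{proof}
Put $f_j(y)=h_jf(x_j+h_jy)$. Since $f_j(0)\to N(q)$, we have $h_j\to0$. Fix $R$ and let $M=1+\max_{|y|\le R}N(T_yq)$. Let $R_j\le R$ be the largest radius such that $f_j\le M$ for $|y|\le R_j$. On this ball the derivatives of $V_j$ of order $k+1$ tend uniformly to $0$, by Assumption \ref{assu}. Taylor's formula shows that $V_j-q\to0$ there in $C^k$ norm. Hence $f_j\le M-1/2$ on the ball for large $j$, which forces $R_j=R$.
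\end{proof}

Let $I(q)=\{a\in\R^n;\ a\cdot\partial q\text{ is constant}\}$. The next lemma is an elementary case of the classical fact that unipotent orbits are closed.

\begin{lem}\label{orbit}
The map $a\mapsto T_aq$ is constant along $I(q)$, and it is a proper embedding of $I(q)^\perp$ into $E$.
\end{lem}

\begin{proof}
The kernel of its differential is $I(q)$ at every point. Let $I_r=\{a;\ \deg(a\cdot\partial q)\le r\}$, so that $I_k=\R^n$ and $I_0=I(q)$. Suppose that $T_{a_j}q$ is bounded and that $a_j$ is bounded modulo $I_r$, with $r\ge1$. After bounded translations we may assume $a_j\in I_r$. Then $T_{a_j}q-q$ and $a_j\cdot\partial q$ have the same homogeneous part of degree $r$, so $a_j$ is bounded modulo $I_{r-1}$. By descending induction the map is proper on $I(q)^\perp$. Finally, if $T_aq=q$, then $T_{ja}q=q$ for all integers $j$, and so $a\in I(q)$.
\end{proof}

In the coordinates $q_\alpha=\partial^\alpha q(0)$, translations are generated by the vector fields $Z_i=\sum_{1\le|\alpha|<k}q_{\alpha+e_i}\,\partial/\partial q_\alpha$. Let $\mathcal T_r$ be the set of smooth real functions on $E^*\times\R^n$ which vanish for large $|v|$ and satisfy $\Phi(D_\lambda q,v)=\lambda^r\Phi(q,v)$. When we deal with the Witten Laplacian, the variable $v$ is omitted. The chain rule and Assumption \ref{assu} give, uniformly in $v$,
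\begin{equation}\label{chain}
\partial_x\big[\Phi(J_x,v)\big]=(Z\Phi)(J_x,v)+o\big(f(x)^{r+1}\big),\qquad\Phi\in\mathcal T_r,\quad|x|\to\infty .
\end{equation}
Indeed the remaining terms are $\partial^{\alpha+e_i}V\cdot\partial\Phi/\partial q_\alpha$ with $|\alpha|=k$, and $\partial\Phi/\partial q_\alpha\in\mathcal T_{r-k}$. In particular $|\partial f|\le Cf^2$ near infinity.

\subsection{Basic estimates}

Put $A_\gamma=\gamma^{-1}X_V+\mathcal O+1$. For every smooth real potential the closure of $P_V$ is maximally accretive \cite[Proposition 5.5]{HN}. After a dilation in $x$, this shows that the closure of $A_\gamma$ is invertible. Moreover
\begin{equation}\label{energy}
\norm u_{\mathcal H}^2\le C\operatorname{Re}(A_\gamma u,u),\qquad\text{hence}\qquad \norm u_{\mathcal H}\le C\norm{A_\gamma u}.
\end{equation}
By \eqref{energy} and H\"ormander's local subelliptic estimate \cite{Ho}, the operator $\one_{|x|\le R}A_1^{-1}$ is compact. Therefore
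\begin{equation}\label{tail}
P_V\text{ has a compact resolvent}\iff\lim_{R\to\infty}\norm{\one_{|x|\ge R}A_1^{-1}}=0 .
\end{equation}

Let $u\in C_0^\infty$ and let $a(x,v)$ be smooth and real. Computing $\operatorname{Re}(A_\gamma u,au)$ and using \eqref{energy}, we get
\begin{equation}\label{mult}
\Big|\int(X_Va)\,|u|^2\Big|\le C\gamma\big(\sup|a|+\sup|\partial_va|\big)\norm{A_\gamma u}^2 .
\end{equation}
The analogue for the Witten Laplacian, with a real vector field $\xi$, is
\begin{equation}\label{multW}
\int\big(2\xi\cdot\partial V-\operatorname{div}\xi\big)|u|^2=2\operatorname{Re}(d_Vu,\xi u).
\end{equation}
The next lemma allows us to use rough quasimodes.

\begin{lem}\label{quasi}
Suppose that $u\in\mathcal H$ vanishes for $x\notin\Omega$ and that $X_Vu\in L^2$. Then, with $C$ depending only on $n$,
\[
\norm u^2\le C\norm{\one_\Omega A_\gamma^{-1}}\,\big(\norm u_{\mathcal H}+\gamma^{-1}\norm{X_Vu}\big)^2 .
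\]
\end{lem}

\begin{proof}
Let $w=A_\gamma^{-1}u$. By \eqref{energy}, $\norm w_{\mathcal H}^2\le C\norm{\one_\Omega A_\gamma^{-1}}\norm u^2$. Approximating $w$ by test functions in the graph norm and integrating by parts, we obtain
\[
\norm u^2=(A_\gamma w,u)\le C\norm w_{\mathcal H}\big(\norm u_{\mathcal H}+\gamma^{-1}\norm{X_Vu}\big).
\]
The two bounds together give the result.
\end{proof}

We shall also need an escape function argument.

\begin{lem}\label{escape}
Let $X=(\Pi v)\cdot\partial_y+B(y)\cdot\partial_v$, with $\Pi$ linear and $B$ smooth. Let $\sigma$ be a positive measure such that $\int(1+|v|)\,d\sigma<\infty$ and $\int X\phi\,d\sigma=0$ for all test functions $\phi$. If $G$ is smooth and $XG\ge0$ $\sigma$-a.e., then $XG=0$ $\sigma$-a.e.
\end{lem}

\begin{proof}
Take $\phi=\chi(y/R)\chi(v/R')\arctan G$. The terms in which $X$ falls on a cutoff tend to $0$ when first $R'\to\infty$ and then $R\to\infty$. Fatou's lemma gives $\int(1+G^2)^{-1}XG\,d\sigma=0$.
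\end{proof}

The equation $X_qF=0$ means that $F$ is invariant under the local flow of $X_q$, which preserves Lebesgue measure. So the lemma applies to $\sigma=|F|^2dy\,dv$ when $F\in\mathcal H$.

\subsection{Invariant measures on the space of polynomials}

Consider the operators
\[
\mathcal X=v\cdot Z-\partial q(0)\cdot\partial_v,\qquad\mathcal D=Z-2\,\partial q(0),
\]
the second of which is vector valued. Both map $\mathcal T_r$ to $\mathcal T_{r+1}$, and both are tangent to the translation orbits. Parametrize the orbit of $p$ by $T_yp$ with $y\in I(p)^\perp$. Then they become
\[
\mathcal X_p=X_p,\qquad\mathcal D_p=\partial_y-2\,\partial p,
\]
acting on functions which we regard as constant in $y$ along $I(p)$.

Let $m$ be a finite positive measure on $\Sigma\times\R^n$ and let $\kappa\ge0$. Define a Radon measure $\tilde m$ on $E^*\times\R^n$, and a piece $\mu$ of it, by
\[
\int\phi\,d\tilde m=\int\!\!\int_0^\infty\phi(D_\lambda q,v)\,\frac{d\lambda}{\lambda^{\kappa+1}}\,dm(q,v),\qquad\mu=\one_{\{1\le\nu(q)<2\}}\,\tilde m .
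\]
Since $0<\nu\le1$ on $\Sigma$, the image of $\mu$ under $(q,v)\mapsto(\hat q,v)$ is $m$ times a density with values in $(0,\log 2]$. In particular $\mu$ is finite. The purpose of $\nu$ is to provide this finite piece, for all degrees at once, without breaking translation invariance.

\begin{lem}\label{decomp}
Let $\mathcal Y$ be $\mathcal X$ or $\mathcal D$, and suppose that $\int\mathcal Y\Phi\,dm=0$ for all $\Phi\in\mathcal T_{\kappa-1}$. Then $\mu$ has a disintegration over the translation orbits,
\[
\int\phi\,d\mu=\int\!\!\int\phi(T_yp,v)\,d\sigma_p(y,v)\,d\pi(p),
\]
where the $\sigma_p$ are probability measures on $I(p)^\perp\times\R^n$. For $\pi$-almost every $p$ we have $\int\mathcal Y_p\phi\,d\sigma_p=0$ for all test functions $\phi$.
\end{lem}

\begin{proof}
Let $\phi\in C_0^\infty(E^*\times\R^n)$. The function $\Phi(q,v)=\int_0^\infty\phi(D_\lambda q,v)\lambda^{-\kappa}d\lambda$ lies in $\mathcal T_{\kappa-1}$. Since $\mathcal Y(\phi\circ D_\lambda)=\lambda^{-1}(\mathcal Y\phi)\circ D_\lambda$, we get
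\[
\int\mathcal Y\phi\,d\tilde m=\int\mathcal Y\Phi\,dm=0 .
\]
Each component of $\mathcal Y$ has the form $L+c$, where $c$ is smooth and $L$ is a smooth vector field whose local flow preserves the orbits. Put
\[
U_t\phi=\exp\Big(\int_0^tc\circ e^{\tau L}\,d\tau\Big)\,\phi\circ e^{tL}.
\]
Then $\partial_tU_t\phi=(L+c)U_t\phi$. Hence $\int U_t\phi\,d\tilde m=\int\phi\,d\tilde m$ for all small $t$ and all test functions on a given relatively compact open set. This is an identity between measures, so it extends to bounded Borel functions. Apply it to $\theta\phi$, where $\theta(q)$ is bounded, Borel and constant on orbits, and differentiate at $t=0$. We find
\begin{equation}\label{theta}
\int\theta\,\mathcal Y\phi\,d\tilde m=0,\qquad\text{and therefore}\qquad\int\theta\,\mathcal Y\phi\,d\mu=0 .
\end{equation}

The orbits are closed by Lemma \ref{orbit}. In each orbit select the lexicographically first point of least Euclidean norm. The resulting map $E^*\to E^*$ is semialgebraic, hence Borel. Let $\pi$ be the image of $\mu$ under this map, and disintegrate $\mu$ accordingly. Apply \eqref{theta} to all $\theta$ and to a countable family of $\phi$ which is dense in $C^1_0$. It follows that almost every conditional measure annihilates every $\mathcal Y\phi$. By Lemma \ref{orbit}, each test function on an orbit extends to a test function on $E^*\times\R^n$. This proves the lemma.
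\end{proof}

\subsection{Concentration of quasimodes}

The following proposition is the heart of the paper.

\begin{prop}\label{concFP}
Let $\gamma_j\ge1$ and $u_j\in C_0^\infty(\R^{2n})$ satisfy $\norm{A_{\gamma_j}u_j}\le C$. Let $\psi_j\in C^\infty(\R^n;[0,1])$ be such that $(\gamma_j+|\partial\psi_j|)/f\to0$ uniformly on $\operatorname{supp}\psi_j$. Let $m_j$ be the image of $\psi_j|u_j|^2dx\,dv$ under $(x,v)\mapsto(\hat J_x,v)$.

Then a subsequence of $m_j$ converges weakly, without loss of mass, to a measure $m$ on $\Sigma\times\R^n$. For $m$-almost every $(q,v)$:
\begin{enumerate}[(i)]
\item $q$ is a trapping limiting polynomial, and $Y_q=I(q)^\perp$;
\item if $q(y)=\varphi(e\cdot y)$ for a unit vector $e$, then both $\sup_{r>0}\varphi(r)$ and $\sup_{r<0}\varphi(r)$ exceed $(e\cdot v)^2/2$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: equations for $m$.} By \eqref{energy}, $\int(1+|v|^2)\,dm_j\le C$. This gives the convergence and the same bound for $m$. The supports of the $\psi_j$ tend to infinity, so $q\in\mathcal L_V$ on the support of $m$.

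Let $\Phi\in\mathcal T_{-1}$ and $a_j=\psi_j(x)\Phi(J_x,v)$. Then $\gamma_j(|a_j|+|\partial_va_j|)\to0$ uniformly. By \eqref{chain}, uniformly as well,
\begin{equation}\label{Xa}
X_Va_j=\psi_j(x)\,(\mathcal X\Phi)(\hat J_x,v)+o(1).
\end{equation}
Thus \eqref{mult} gives $\int\mathcal X\Phi\,dm=0$.

For a test function $\phi$, integration by parts in $v$ gives
\[
\Big|\int\partial_v\phi\,dm_j\Big|\le2\norm{\partial_vu_j}\,\norm\phi_{L^2(m_j)} .
\]
Passing to the limit, we find $b\in L^2(m;\R^n)$ with $\partial_vm=b\,m$.

\emph{Step 2: passing to one orbit.} Apply Lemma \ref{decomp} with $\kappa=0$. Extend $b$ so that it is invariant under dilations. Then $\int(\partial_v\phi+b\phi)\,d\tilde m=0$ for all test functions. No derivative in $q$ occurs here, so any bounded Borel function of $q$ may be inserted in the integral. It follows, as after \eqref{theta}, that for $\pi$-almost every $p$,
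\begin{equation}\label{sigmap}
X_p\sigma_p=0,\qquad\partial_v\sigma_p=b_p\sigma_p,\qquad\int\big(|v|^2+|b_p|^2\big)\,d\sigma_p<\infty .
\end{equation}

Fix such a $p$ and let $Y=I(p)^\perp$. The component $\ell$ of $\partial p$ along $I(p)$ is constant, and $X_p(-\ell\cdot v)=|\ell|^2$. Lemma \ref{escape} gives $\ell=0$. Hence $Y=Y_p$, and $Y\ne\{0\}$ because $p\ne0$. Integrating out the velocities along $I(p)$, we obtain a probability measure $\sigma$ on $Y\times Y$. It still satisfies \eqref{sigmap}, with $b_p$ replaced by its conditional expectation $b'$.

\emph{Step 3: absolute continuity.} Let $\bar\sigma$ be the $y$-marginal of $\sigma$. Since $\partial_v\sigma$ is a finite measure, the mollifications of $\sigma$ in $v$ converge to $\sigma$ in total variation. Hence $\sigma\ll\bar\sigma\otimes dv$.

Let $S\subset Y$ be a Borel set of Lebesgue measure zero, and let $K$ be a ball in $Y\times Y$. Denote by $y(t;y,v)$ the position at time $t$ along the flow of $X_p$. For small $t>0$, the matrix $\partial_vy(t;y,v)=t\,\mathrm{Id}+O(t^2)$ is invertible on $K$. So for each $y$, the set of $v$ with $(y,v)\in K$ and $y(t;y,v)\in S$ is Lebesgue null. The set of all such $(y,v)$ is therefore $\sigma$-null. By the invariance of $\sigma$,
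\[
\sigma\big(e^{tX_p}K\cap(S\times Y)\big)=0 .
\]
Letting $t\to0$ and enlarging $K$, we get $\bar\sigma(S)=0$.

Consequently $\sigma=g\,dy\,dv$. The density $g$ is invariant under the local flow, and so is $F=\sqrt g$. Thus $X_pF=0$. We have $F,vF\in L^2$. Letting $\eps\to0$ in $\partial_v\sqrt{g+\eps}=b'g/(2\sqrt{g+\eps})$ gives $\partial_vF=b'F/2\in L^2$. So $p$ is trapping.

\emph{Step 4: one variable.} Suppose $\dim Y=1$. Let $(r,w)$ be the coordinates on $Y\times Y$, and put $H=w^2/2+p(r)$. The set where $H=\sup_{r'>r}p(r')$ is null. In the coordinates $(r,H)$, each of the two sets $\{\pm w>0,\ H>\sup_{r'>r}p(r')\}$ is a union of unbounded intervals in $r$, and $F$ depends only on $H$ there. Since $|w|\,dr\,dw=dr\,dH$ and $|w|F^2$ is integrable, $F$ vanishes on these sets. The same argument applies with $r'<r$.

We have shown that (i) and (ii) hold $\mu$-almost everywhere. Both are invariant under dilations, so they hold $m$-almost everywhere.
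\end{proof}

\begin{prop}\label{concW}
Let $\kappa\ge0$. Let $u_j\in C_0^\infty(\R^n)$ have supports tending to infinity, with $\norm{f^{\kappa/2}u_j}=1$ and $\norm{f^{\kappa/2-1}d_Vu_j}\to0$. Let $m$ be a weak limit of the images of $f^\kappa|u_j|^2dx$ under $x\mapsto\hat J_x$. Then $m$-almost every $q$ is a limiting polynomial which is bounded below and satisfies $Y_q=I(q)^\perp$.
\end{prop}

\begin{proof}
Use \eqref{multW} with $\xi=\Phi(J_x)e_i$, where $\Phi\in\mathcal T_{\kappa-1}$. By \eqref{chain} we get $\int\mathcal D\Phi\,dm=0$. Lemma \ref{decomp} then gives $\int(\partial\phi-2\phi\,\partial p)\,d\sigma_p=0$ for almost every $p$. The components along $I(p)$ say that $Y_p=I(p)^\perp$. The others say that $\sigma_p$ is a multiple of $e^{-2p}dy$. So $e^{-2p}\in L^1(Y_p)$.

Suppose that $p$ is not bounded below. Then the semialgebraic function $\min_{|y|\le R}p$ is at most $-R^\eps$ for some $\eps>0$ and all large $R$. Hence $p\le1-R^\eps$ on a ball of radius $cR^{-k}$, which contradicts integrability.
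\end{proof}

\subsection{Proof of Theorems \ref{thmFP} and \ref{thmW} and of Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thmFP}]
Assume (a). We claim that
\begin{equation}\label{unif}
\lim_{t\to\infty}\ \sup_{\gamma\ge1}\ \norm{\one_{f\ge t\gamma}\,A_\gamma^{-1}}=0 .
\end{equation}
If not, there are $\eps>0$, $t_j\to\infty$, $\gamma_j\ge1$ and $u_j\in C_0^\infty$ with $\norm{A_{\gamma_j}u_j}\le1$ and $\norm{\one_{f\ge t_j\gamma_j}u_j}\ge\eps$. Let $\psi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Put
\[
\psi_j=\psi\big(\log(f/\gamma_j)/\log t_j\big).
\]
On its support, $\gamma_j/f\le t_j^{-1/2}$ and $|\partial\psi_j|\le Cf/\log t_j$. Proposition \ref{concFP} yields a measure of mass at least $\eps^2$ carried by trapping limiting polynomials. This contradicts (a).

By \eqref{unif} we can choose $t_i\uparrow\infty$ so that the supremum is at most $2^{-i}$ at $t=t_i$. Then (b) holds with $\omega=\sum_{i\ge1}\one_{[t_i,\infty)}$. Compactness follows from \eqref{tail}. For $P_{V+W}$ we repeat the argument, keeping the $f$ and $J_x$ of $V$. The only new term is $\partial W\cdot\partial_va_j$ in \eqref{Xa}, and it is $o(1)$.

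Conversely, let $q\in\mathcal L_V$ be trapping, with first integral $F$. Take $x_j$, $h_j$ and $V_j$ as in Lemma \ref{conv}. Choose $R_j\to\infty$ so slowly that $\gamma_j=(h_jR_j)^{-1}\ge1$ and that $V_j-q$ has $C^k$ norm at most $1/R_j$ on $\{|y|\le R_j\}$. Write $y=(x-x_j)/h_j$, and split $y=(y',y'')$ and $v=(v',v'')$ along $Y_q\oplus Y_q^\perp$. Put
\[
u_j=F(y',v')\,\chi(v'')\,\chi(y/R_j).
\]
Then
\[
\gamma_j^{-1}X_Vu_j=v\cdot(\partial\chi)(y/R_j)\,F(y',v')\chi(v'')-R_j\,\partial(V_j-q)\cdot\partial_vu_j .
\]
Hence $\norm{u_j}_{\mathcal H}+\gamma_j^{-1}\norm{X_Vu_j}\le C\norm{u_j}$ for large $j$. Some derivative of $q$ of order between $1$ and $k$ is a nonzero constant. Therefore $f\ge c/h_j=cR_j\gamma_j$ on the support of $u_j$. If (b) held, Lemma \ref{quasi} would give $\omega(cR_j)\le C$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW}]
If (b) fails, there are test functions with $\norm{fu_j}=1$ and $\norm{d_Vu_j}+\norm{u_j}\to0$. Multiply them by $1-\chi(x/R_j)$, with $R_j\to\infty$ slowly, and normalize again. Proposition \ref{concW} with $\kappa=2$ shows that (a) fails.

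Assume (b) and let $q\in\mathcal L_V$. Rescaling and Lemma \ref{conv} give $\nu(q)^2\norm\phi^2\le C\norm{d_q\phi}^2$ for all test functions. Take $\phi=\chi(y/2R)e^{-q}$. Then $M(R)=\int_{|y|\le R}e^{-2q}$ satisfies $M(2R)\ge cR^2M(R)$. So $M$ grows faster than every power, and $q$ is not bounded below. Thus (a) and (b) are equivalent.

If (c) fails for $R=j$ at a point $x_j$, then every cluster point $q$ of $\hat J_{x_j}$ satisfies $q\ge-1$, by Lemma \ref{conv}. Conversely, a limiting polynomial which is bounded below has a translate $q\ge-1/2$. By Lemma \ref{conv}, (c) then fails for every $R$ along the corresponding points $x_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $q\in\mathcal L_V$. By Lemma \ref{escape} it is enough to find $G$ on $Y_q\times Y_q$ such that $X_qG$ is a nonzero nonnegative polynomial.

In case (i), $q$ is concave by Lemma \ref{conv}. For $G=-v\cdot\partial q$ we have $X_qG\ge|\partial q|^2$.

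In case (ii), $q$ is not bounded below, so its Hessian has an eigenvector $e\in Y_q$ with nonpositive eigenvalue. For $G=-(e\cdot v)(e\cdot\partial q)$ we have $X_qG\ge(e\cdot\partial q)^2$.

In case (iii), choose $i$ with $\partial_iq\not\equiv0$. We have $(x_{j,i}/h_j+y_i)\,\partial_iV_j\le0$. Normalizing the first factor and passing to a subsequence, we get $(\alpha+\beta y_i)\,\partial_iq\le0$, with $\beta\ge0$ and $(\alpha,\beta)\ne(0,0)$. For $G=(\alpha+\beta y_i)v_i$ we have $X_qG=\beta v_i^2-(\alpha+\beta y_i)\,\partial_iq$, which is of the required kind.
\end{proof}

\subsection{Proof of Theorem \ref{thmplane}}

We use the standard fact that the resolvent of $\Delta_V^{(0)}$ fails to be compact exactly when there are normalized test functions $u_j$, with supports tending to infinity, such that $\norm{d_Vu_j}\le C$.

\medskip\noindent\emph{Step 1: normal form of a valley.} Define $h(t)>0$ and a polynomial $p_t$ in one variable by
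\[
V(s,t)=c(t)+p_t(r),\qquad r=\frac{s-\zeta(t)}{h(t)},\qquad N(p_t)=1 .
\]
Since $\partial_s^kV$ is a nonzero constant, $h$ is bounded, and $|s|\le C(1+|t|)$ wherever $\partial_sV=0$. All these functions of $t$ are semialgebraic, so their Puiseux expansions give the following facts for large $|t|$.
\begin{itemize}
\item $\zeta'$ has a finite limit $\zeta'_\infty$, and $\zeta''$, $h'/h$ and the coefficients of $\dot p_t=\partial_tp_t$ are bounded.
\item $p_t$ tends to a nonconstant polynomial $p_\infty$ at a power rate.
\item $c''=O(|c'|)$. If the valley is flat, $c'$ is bounded. Otherwise $c'$ tends to $+\infty$ or to $-\infty$.
\end{itemize}

\medskip\noindent\emph{Step 2: necessity.} Suppose that a flat valley has depth greater than $3\delta>0$. For large $|t|$, let $K_t$ be the component of $\{p_t<3\delta\}$ containing $0$. Then $p_t\ge0$ on $K_t$. Since $p_t\to p_\infty$, the intervals $K_t$ are uniformly bounded, and $p_t\le\delta/2$ on a fixed neighborhood of $0$. Take a smooth $\theta$ equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. For $\tau$ far out along the valley, put
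\[
u=\chi(t-\tau)\,\theta\big(|v|^2/2+V-c(t)\big)\,\one_{r\in K_t}.
\]
This is a test function. Since $X_V(|v|^2/2+V-c)=-c'v_2$, the functions $u$, $vu$, $\partial_vu$ and $X_Vu$ are uniformly bounded. The support of $u$ has measure $O(h(\tau))$, and $\norm u^2\ge h(\tau)/C$. By Lemma \ref{quasi} and \eqref{tail}, the resolvent of $P_V$ is not compact.

If the depth is infinite, then $p_\infty\ge0$, and so $p_\infty(r)\ge r^2/C-C$. For small $\eps>0$ we have $|p_t-p_\infty|\le1$ when $|r|\le2|t|^\eps$. Put
\[
u=\chi(t-\tau)\,\chi(r/|\tau|^\eps)\,e^{c(\tau)-V}.
\]
In $d_Vu$ only the cutoffs are differentiated. The first contributes $O(\norm u)$. The contribution of the second is exponentially small in a power of $|\tau|$, whereas $\norm u^2$ is comparable to $h(\tau)$. So the resolvent of $\Delta^{(0)}_V$ is not compact.

\medskip\noindent\emph{Step 3: limiting polynomials in the plane.} Let $x(\tau)$ be a semialgebraic curve with $x'(\tau)\to a\ne0$ as $\tau\to\infty$. Put $\rho=1/f(x(\tau))$ and $q_\tau=\hat J_{x(\tau)}$, and let $q=\lim q_\tau$. Differentiating $q_\tau(y)=V(x+\rho y)-V(x)$, we get
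\[
\rho\,\partial_\tau q_\tau(y)=(x'+\rho'y)\cdot\partial q_\tau(y)-x'\cdot\partial q_\tau(0).
\]
Here $\rho$, $\rho'$ and $\partial_\tau q_\tau$ tend to $0$. Hence
\begin{equation}\label{direction}
a\in I(q).
\end{equation}

Every $q\in\mathcal L_V\cap\Sigma$ arises from such a curve: choose $x(\tau)$ semialgebraically among the minimizers of $|\hat J_x-q|$ on $|x|=\tau$. If $a$ is parallel to $(1,0)$, then $|\partial_sV|\ge\tau^{k-1}/C$ along the curve, while $\partial^\alpha V=O(\tau^{k-|\alpha|})$. As $k\geq 2$, it follows that $q$ is linear. Therefore every $q\in\mathcal L_V$ with $Y_q=I(q)^\perp$ has the form
\begin{equation}\label{onevar}
q(y)=\varphi(e\cdot y),\qquad|e|=1,\quad e_1\ne0,\quad\deg\varphi\ge2,
\end{equation}
where $e_1$ now denotes the first component of $e$.

\medskip\noindent\emph{Step 4: quasimodes of $P_V$ charge a valley.} Suppose that the resolvent of $P_V$ is not compact. By \eqref{tail}, \eqref{energy} and a cutoff in $x$, there are normalized test functions $u_j$ supported in $\{|x|\ge j\}$ with $\norm{A_1u_j}\le C$. Apply Proposition \ref{concFP} with $\psi_j=1-\chi(x/j)$. We obtain a point $(q,v^0)$ in the support of $m$ such that \eqref{onevar} holds and
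\[
\varphi(\alpha),\ \varphi(\beta)>(e\cdot v^0)^2/2\qquad\text{for some }\alpha<0<\beta .
\]

To each valley we attach the transverse energy
\[
H=\frac{w^2}{2(1+\zeta'^2)}+p_t(r)-\frac{\zeta'c'}{1+\zeta'^2}\,(s-\zeta),\qquad w=v_1-\zeta'v_2 .
\]
Consider the valleys of positive depth for which $hc'\to0$, and the rational numbers $r_-<r_+$ and $M<\min p_\infty(r_\pm)$. These data define countably many sets $U=\{r_-<r<r_+,\ H<M\}$, which we list as $U_1,U_2,\dots$

We claim that if $|x_i|\to\infty$ and $(\hat J_{x_i},v^i)\to(q,v^0)$, then a subsequence of $(x_i,v^i)$ lies in one of these sets. Write $x_i=(s_i,t_i)$. We have
\[
V\big(s_i+y/f(x_i),t_i\big)-V(x_i)\longrightarrow\varphi(e_1y),\qquad y\in\R .
\]
For large $i$, the minimum of the left side between $\alpha/e_1$ and $\beta/e_1$ is attained at an interior point. Hence $|t_i|\to\infty$, and along a subsequence these points lie on one valley. Its depth is at least $\min(\varphi(\alpha),\varphi(\beta))>0$. Along a further subsequence, $h(t_i)f(x_i)\to\lambda\in(0,\infty)$ and $r(x_i)\to r_0$, with
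\[
p_\infty(r)=p_\infty(r_0)+\varphi\big(\lambda e_1(r-r_0)\big).
\]
The limit of $\hat J_x$ along this valley is a dilate of a translate of $q$. By \eqref{direction}, the vector $(\zeta'_\infty,1)$ is orthogonal to $e$. It follows that $hc'=h\,(\zeta',1)\cdot\partial V$ tends to $0$ along $t_i$, and hence along the valley. It also follows that
\[
H(x_i,v^i)\to(e\cdot v^0)^2/2+p_\infty(r_0).
\]
The polynomial $p_\infty$ exceeds this value somewhere on each side of $r_0$. This proves the claim.

By the claim there is an integer $l$ such that $U_1\cup\dots\cup U_l$ contains every $(x,v)$ with $|x|\ge l$ and $(\hat J_x,v)$ within distance $1/l$ of $(q,v^0)$. Otherwise the exceptions for $l=1,2,\dots$ would form a sequence contradicting it. Since $(q,v^0)\in\operatorname{supp}m$, one of the sets $U$ satisfies
\begin{equation}\label{charge}
\limsup_{j\to\infty}\int_U|u_j|^2>0 .
\end{equation}

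\medskip\noindent\emph{Step 5: this valley is flat.} For bounded $r$ we have
\[
\zeta'\partial_sV+\partial_tV=c'+\dot p_t(r)-(h'/h)\,r\,p_t'(r)=c'+O(1).
\]
Put $v_\parallel=\zeta'v_1+v_2$. Up to errors $O(1+|v|^2)$, we obtain
\begin{gather*}
X_Vw=-(1+\zeta'^2)\,\partial_sV+\zeta'c',\qquad X_V\big(p_t(r)\big)=w\,\partial_sV,\\
X_V(s-\zeta)=w,\qquad X_Vv_\parallel=-c' .
\end{gather*}
The large terms cancel in $X_VH$. Since $hc'$ and $hc''$ are bounded, $X_VH=O(1+|v|^2)$ wherever $r$ and $w$ are bounded.

Choose $M'$ with $M<M'<\min p_\infty(r_\pm)$. Let $\theta\geq0$ be smooth, equal to $1$ on $(-\infty,M]$ and to $0$ on $[M',\infty)$. For large $|t|$ the function $\Theta=\one_{r_-<r<r_+}\theta(H)$ is smooth, and $w$ is bounded on its support. Apply \eqref{mult} to $a=\Theta\arctan v_\parallel$, cut off to large $|t|$. As $c'$ has constant sign, we get
\[
\int\frac{|c'(t)|}{1+v_\parallel^2}\,\Theta\,|u_j|^2\le C .
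\]
If $|c'|\to\infty$, this bound and $\norm{vu_j}\le C$ contradict \eqref{charge}. So the valley is flat and has positive depth. Part (i) is proved.

\medskip\noindent\emph{Step 6: the Witten Laplacian.} Suppose that its resolvent is not compact, and take $u_j$ as at the beginning of this subsection. Proposition \ref{concW} with $\kappa=0$ gives $q\in\operatorname{supp}m$ of the form \eqref{onevar}, with $\varphi\to+\infty$ at both ends.

Repeat Step 4 without velocities, choosing $\alpha,\beta$ so that $\varphi\ge1$ outside $(\alpha,\beta)$. For large $i$, the interior minimum is then also the minimum on any larger fixed interval. So the valley has infinite depth. We conclude that \eqref{charge} holds for a set $U=\{|r|<R\}$ attached to a valley of infinite depth.

Put $\Theta=\chi(r/2R)$ and $\xi=\Theta\,(\zeta'+rh',1)$. This vector field is bounded, and
\[
\xi\cdot\partial r=0,\qquad\operatorname{div}\xi=\Theta\,h'/h,\qquad\xi\cdot\partial V=\Theta\,\big(c'+\dot p_t(r)\big).
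\]
By \eqref{multW}, $\int|c'|\,\Theta\,|u_j|^2\le C$. So the valley is flat, and part (ii) is proved. \qed

\subsection{Proof of Theorem \ref{thmdyn}}

\begin{lem}\label{susp}
Let $q$ be a polynomial on $\R^{n-1}$, and let $F\in\mathcal H(\R^{2n-2})$ be nonzero and compactly supported, with $X_qF=0$. Suppose that for large positive $z$,
\[
V(y,z)=q\big(w(z)y\big)+V_1(y),
\]
where $w\ge1$ and both $\beta=w'/w$ and $\beta'$ are bounded. Then the resolvent of $P_V$ is not compact.
\end{lem}

\begin{proof}
Write $v=(v',v_n)$, $\eta=wy$ and $\tilde v=v'+\beta v_ny$. For large $\tau$ put $u=F(\eta,\tilde v)\chi(z-\tau)\chi(v_n)$. On the support of $u$ the variables $y$, $\eta$ and $v$ are bounded, and
\[
X_V\eta=w\tilde v,\qquad X_Vv_n=-\beta\,\eta\cdot\partial q(\eta)=O(1),\qquad X_V\tilde v=-w\,\partial q(\eta)+O(1).
\]
The terms of size $w$ in $X_Vu$ add up to a multiple of $X_qF=0$. Also $w(z)$ is comparable to $w(\tau)$ on the support. Hence $\norm u_{\mathcal H}+\norm{X_Vu}\le C\norm u$, and we conclude by Lemma \ref{quasi} and \eqref{tail}.
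\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdyn}(i)]
Let $w=1+z^2$ and $\eta=wy$, and consider a sequence of points $(y,z)$ tending to infinity. If $|\eta|\to\infty$, then
\[
|\partial_yV|\ge cw|\eta|^{d-1},\qquad\partial_y^\alpha\partial_z^lV=O\big(w^{|\alpha|}|\eta|^d\big).
\]
Since $d<2(d-1)$, the limiting polynomials along the sequence are linear. They are not trapping, by Lemma \ref{escape}. If $\eta\to\eta_0$, then $|z|\to\infty$, and rescaling by $1/w$ gives the limit $T_{\eta_0}q$. Thus Assumption \ref{assu} holds. If $q$ is not trapping, Theorem \ref{thmFP} gives compactness.

Now let $q$ be trapping. We have $Y_q=\R^{n-1}$, because $|\partial q|\to\infty$. Multiplying the first integral $F$ by a cutoff function of the energy $H=|v|^2/2+q$, we may assume that $|H|\le M$ on its support. By Lemma \ref{susp} it suffices to show that this support is compact.

Let $\xi$ be a smooth vector field equal to $\partial q/|\partial q|$ near infinity, so that $\partial\xi=O(1/|y|)$. Put $G=(y-\Lambda\xi)\cdot v$. Where $|H|\le M$ and $|y|\geq1$, Euler's identity gives $y\cdot\partial q\le dM+C|y|^{d-1}$. Hence, for $\Lambda$ large and then $R$ large,
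\begin{equation}\label{virial}
X_qG\ge\tfrac12|v|^2+1\ge|v|\qquad\text{when }|y|\ge R,\ |H|\le M .
\end{equation}
Let $G_0$ be the maximum of $|G|$ on the compact set $\{|y|\le R,\ |H|\le M\}$. Apply Lemma \ref{escape} to $\theta(G)$, where $\theta'$ vanishes on $[-G_0,G_0]$ and is positive elsewhere. It shows that $|G|\le G_0$ on the support of $F$, which is invariant under the flow.

Suppose that a trajectory in this support starts at a point with $|y|>R+2G_0$. By \eqref{virial} it travels a distance at most $2G_0$. So it exists for all time and stays in $\{|y|>R\}$. But then \eqref{virial} makes $G$ unbounded along it, a contradiction. Hence the support is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdyn}(ii)]
The polynomials $q_2$ and $q_4$ are harmonic, and $\Delta(|y|^2q_4)=22q_4$. So $\Delta V=0$. No nonzero directional derivative annihilates the cubic part $7zq_2$. Hence $I(V)=\{0\}$, and $f\to\infty$ by Lemma \ref{orbit}. Since the Hessian has trace zero, \cite[Assumption 1.1]{Li3} holds with $k=6$. The limiting polynomials of $\tau V$ are harmonic and nonconstant, so none is bounded below.

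For $z\ge1$ we have
\[
V=q(\sqrt z\,y)+\tfrac2{11}|y|^2q_4(y),\qquad q=7q_2-2q_4 .
\]
In cylindrical coordinates, the flow of $X_q$ preserves the angular momentum $L=y_1v_2-y_2v_1$ and the energy
\[
H=\frac{v_r^2+v_3^2}2+\frac{L^2}{2r^2}+q(r,y_3).
\]
The function $3/r^2+q$ takes the value $8$ at $(r,y_3)=(1,0)$. This is a critical point, with Hessian $\operatorname{diag}(8,4)$. So there are a small ball $B$ about $(1,0,0,0)$ in the variables $(r,y_3,v_r,v_3)$ and numbers $\eps,\eps'>0$ such that $H\ge8+2\eps$ on $\partial B$ whenever $|L-\sqrt6|\le\eps'$. Then
\[
F=\one_B\ \chi\Big(\frac{H-8}{\eps}\Big)\,\chi\Big(\frac{L-\sqrt6}{\eps'}\Big)
\]
is a nonzero smooth first integral with compact support. Lemma \ref{susp} with $w=\sqrt z$ completes the proof.
\end{proof}

\end{document}
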